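\documentclass[reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\sphere}{\mathbb S^3}
\newcommand{\HK}{\mathrm{HK}}
\newcommand{\pair}{(\sphere,\HK)}
\newcommand{\hopf}{\mathbf h}
\newcommand{\knot}{\mathbf k}
\newcommand{\link}{\mathbf l}
\newcommand{\charM}{\Lambda_M}
\newcommand{\charhk}{\Lambda_{\mathrm{hk}}}

\tikzset{hol/.style={draw,circle,inner sep=1.7pt,fill=white},
sol/.style={draw,circle,inner sep=1.7pt,fill=black},
any/.style={draw,rectangle,inner sep=2.4pt,fill=white}}

\title[Annulus diagrams of handlebody-knots]{Annulus diagrams of handlebody-knots: a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

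\begin{abstract}
Wang listed the possible JSJ graphs of an atoroidal genus two handlebody-knot exterior, and classified the annulus diagrams that occur in the presence of a type $2$ annulus. We give short proofs of both theorems, including the realization of all such annulus diagrams. The classification follows from one observation about Seifert fibered solid tori in the $3$-sphere. It needs neither the Koda--Ozawa classification of annuli nor any result on Dehn surgery.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $M\subset\sphere$ be a compact, $\partial$-irreducible, atoroidal $3$-manifold whose boundary is a connected surface of genus two. By Jaco--Shalen \cite{JS} and Johannson \cite{Joh}, a canonical system of essential annuli cuts $M$ into pieces that are fibered or simple. The dual graph of this system is the \emph{characteristic diagram} $\charM$. Its nodes are drawn solid ($\bullet$) for fibered pieces and hollow ($\circ$) for the others. Wang \cite[Theorem 1.1]{Wang} showed that there are at most fourteen possibilities.

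\begin{theorem}[Section \ref{subsec:diagram}]\label{thm:shapes}
The diagram $\charM$ is one of the fourteen graphs in Table \ref{tab:shapes}.
\end{theorem}

\begin{table}[h]
\caption{Characteristic diagrams. Every edge meets a central node, and all other nodes are solid. The second column lists the loops and the valences of the other nodes. The triple $(e,l,b)$ counts edges, loops and bigons, as in \cite{Wang}.}
\label{tab:shapes}
\begin{tabular}{cccc}
\hline
central valence & attached to the center & $(e,l,b)$ & central node\\
\hline
$0$ & nothing & $(0,0,0)$ & $\circ$\\
$1$ & $1$ & $(1,0,0)$ & $\circ$ or $\bullet$\\
$2$ & $1,1$ & $(2,0,0)$ & $\circ$ or $\bullet$\\
$2$ & $2$ & $(2,0,1)$ & $\circ$\\
$2$ & loop & $(1,1,0)$ & $\circ$\\
$3$ & $1,1,1$ & $(3,0,0)$ & $\circ$ or $\bullet$\\
$3$ & $2,1$ & $(3,0,1)$ & $\circ$ or $\bullet$\\
$3$ & $3$ & $(3,0,3)$ & $\circ$ or $\bullet$\\
$3$ & loop, $1$ & $(2,1,0)$ & $\circ$\\
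\hline
\end{tabular}
\end{table}

A \emph{handlebody-knot} $\pair$ is here a genus two handlebody in $\sphere$. It is called \emph{atoroidal} if its exterior is. Koda--Ozawa \cite{KO} and Funayoshi--Koda \cite{FK} sort the essential annuli $A$ in the exterior by the position of $\partial A$ on $\HK$. We need only the definitions of three of their types.

\begin{itemize}[leftmargin=2em]
\item \emph{Type $2$.} Exactly one component of $\partial A$ bounds a disk in $\HK$. The type is $2$-$1$, with label $\hopf_1$, if this disk is non-separating. It is $2$-$2$, with label $\hopf_2$, if the disk is separating.
\item \emph{Type $3$-$2$.} The components of $\partial A$ are parallel in $\partial\HK$, bound no disks in $\HK$, and miss a non-separating disk of $\HK$. Cutting $\HK$ along this disk leaves a solid torus. The label is $\knot_1$ if $A$ is essential in the exterior of that solid torus, and $\knot_2$ if not.
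\item \emph{Type $3$-$3$.} The components of $\partial A$ bound no disks in $\HK$, and lie on different sides of a disk that splits $\HK$ into two solid tori. The label is $\link_0$ if they are preferred longitudes of these solid tori.
\end{itemize}

The disks in the last two definitions are unique up to isotopy \cite[Lemmas 2.1 and 2.3]{FK}, so the labels are well defined. The \emph{annulus diagram} $\charhk$ is the characteristic diagram of the exterior with each edge labeled by the type of its annulus.

\subsection{Main results}
Our main purpose is a short proof of Wang's classification theorem \cite[Theorem 1.4]{Wang}.

\begin{theorem}[Sections \ref{subsec:classification} and \ref{subsec:realization}]\label{thm:main}
Let $\pair$ be an atoroidal handlebody-knot whose exterior contains an essential annulus $A$ of type $2$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item\label{main:one} If $A$ is of type $2$-$1$, then $\charhk$ is diagram \textnormal{(a)} of Figure \ref{fig:diagrams}.
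\item\label{main:two} If $A$ is of type $2$-$2$, then $\charhk$ is one of the diagrams \textnormal{(b)}, \textnormal{(c)}, \textnormal{(d)}.
\item\label{main:real} Each of the six diagrams in Figure \ref{fig:diagrams} is the annulus diagram of an atoroidal handlebody-knot.
\end{enumerate}
\end{theorem}

\begin{figure}[h]
\centering
\begin{tikzpicture}
\begin{scope}
\draw (-.35,0) circle (.35);
\node[hol] at (0,0) {};
\node at (-1,0) {$\hopf_1$};
\node at (-.4,-1.1) {(a)};
\end{scope}
\begin{scope}[xshift=2.4cm]
\draw (-.35,0) circle (.35);
\node[hol] at (0,0) {};
\node at (-1,0) {$\hopf_2$};
\node at (-.4,-1.1) {(b)};
\end{scope}
\begin{scope}[xshift=4.8cm]
\draw (-.35,0) circle (.35);
\draw (0,0)--(1,0);
\node[hol] at (0,0) {};
\node[sol] at (1,0) {};
\node at (-1,0) {$\hopf_2$};
\node at (.5,.27) {$\knot_i$};
\node at (0,-1.1) {(c)};
\end{scope}
\begin{scope}[xshift=8.2cm]
\draw (0,0) ellipse (.8 and .6);
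\draw (0,.6)--(0,-.6);
\node[any] at (0,.6) {};
\node[sol] at (0,-.6) {};
\node at (-1.1,0) {$\hopf_2$};
\node at (1.1,0) {$\hopf_2$};
\node at (.25,0) {$\link_0$};
\node at (0,-1.1) {(d)};
\end{scope}
\end{tikzpicture}
\caption{Annulus diagrams. In (c), $i$ is $1$ or $2$. In (d), the square stands for $\circ$ or $\bullet$.}
\label{fig:diagrams}
\end{figure}

The proof in \cite{Wang} goes through the types of annuli that could accompany $A$. It relies on the Koda--Ozawa classification and on an exclusion lemma for type $4$-$1$ annuli, both of which depend on Gordon and Luecke's theorem on non-integral toroidal surgeries \cite{GL}. It also uses a completeness criterion for characteristic submanifolds, a study of type $3$-$3$ annuli by their slopes, and a description of the curves on a punctured Klein bottle. The later work of Koda--Ozawa--Wang \cite{KOW} builds on these results.

We look at the solid tori of the JSJ decomposition instead of at annuli. Write $\partial A=\mu\cup\lambda$, where $\mu$ bounds a disk in $\HK$. Any simple loop in $\partial\HK-\partial A$ on the same side of $\mu$ as $\lambda$ is null-homologous in $\HK\cup A$. As a result, no solid torus piece with an exceptional fiber can reach that side (Lemma \ref{lem:key}). Parts \ref{main:one} and \ref{main:two} then follow from Table \ref{tab:shapes}, and none of the tools above is needed. For part \ref{main:real}, one gluing lemma covers all six diagrams. Five of them come from a single handlebody-knot, supplied by a theorem of Myers \cite{Myers}, and the sixth from the planar $\theta$-graph.

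Several ingredients are borrowed. Proposition \ref{prop:pieces} follows the outline of \cite[Proposition 2.21]{Wang}, so our proof of Theorem \ref{thm:shapes} is a streamlining of Wang's, in which a closed surface of odd Euler characteristic replaces the Mayer--Vietoris calculation. Wang also uses the fact that a loop bounding a disk in $\HK$ is longitudinal on an adjacent solid torus, when comparing two type $2$-$2$ annuli. The looping operation of Section \ref{sec:examples} is from \cite[Section 6]{Wang}; see \cite{Hopf} for its use in higher genus. We do not revisit the other theorems of \cite{Wang}, such as those on symmetry groups.

\subsection{Convention}
Everything is piecewise linear. We write $N(Q)$ for a regular neighborhood and $E(Q)$ for the exterior of $Q$ in $\sphere$. An annulus is \emph{essential} if it is incompressible and $\partial$-incompressible. A manifold is \emph{atoroidal} if it contains no incompressible torus. The following facts are standard; see \cite{Wal} for the last one.

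\begin{enumerate}[label=(F\arabic*),leftmargin=3em]
\item\label{F:hom} A compact $3$-manifold $Q\subset\sphere$ with connected boundary is irreducible, and $H_1(\partial Q)\cong H_1(Q)\oplus H_1(E(Q))$ by the inclusions. In particular $H_1(Q)$ is torsion-free. If $Q$ is a solid torus, an essential simple loop on $\partial Q$ that is null-homologous in $E(Q)$ is a preferred longitude.
\item\label{F:torus} If such a $Q$ has torus boundary and lies $\pi_1$-injectively in an atoroidal manifold, then $Q$ is a solid torus, by the loop theorem.
\item\label{F:ann} An incompressible annulus in a solid torus is $\partial$-parallel. In an irreducible, $\partial$-irreducible manifold, an incompressible annulus is essential or $\partial$-parallel, and in the second case every incompressible annulus in the region of parallelism is $\partial$-parallel too. Disjoint isotopic essential annuli are parallel, and every essential annulus between them is parallel to both.
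\end{enumerate}

\section{Characteristic surfaces}\label{sec:char}

In this section $M$ is as in Theorem \ref{thm:shapes}, and $F:=\partial M$.

\subsection{The JSJ decomposition}
Let $S\subset M$ be a union of disjoint essential annuli. The \emph{pieces} of $S$ are the components of $M$ with an open regular neighborhood of $S$ removed. The \emph{frontier} of a piece consists of the annuli in which it meets $N(S)$, and their number is its \emph{valence}.

A piece is \emph{fibered} if it is Seifert fibered with its frontier a union of fibers, or if it is an I-bundle whose lids (the associated $\partial I$-bundle) form its intersection with $F$. A piece is \emph{simple} if every essential annulus of $M$ that lies in it and misses its frontier is parallel, within the piece, to a frontier annulus.

\begin{theorem}[\cite{JS}, \cite{Joh}; see also \cite{Bon}, \cite{NS}]\label{thm:jsj}
Up to isotopy there is exactly one $S$ such that every piece is fibered or simple, and such that this property is lost when any component of $S$ is omitted. Every essential annulus in $M$ can be isotoped off $N(S)$. If it then lies in a piece that is an I-bundle over a surface of negative Euler characteristic, it can be taken to be a union of fibers.
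\end{theorem}

This $S$ is the \emph{characteristic surface}, and $\charM$ is its dual graph. We keep $S$ fixed until the end of Section \ref{sec:classification}.

\subsection{Characteristic diagram}\label{subsec:diagram}

\begin{proposition}\label{prop:pieces}\hfill
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item\label{p:genus} One piece $X$ has connected boundary of genus two. If it is fibered, it is an I-bundle over a surface of Euler characteristic $-1$. Every other piece $Y$ is a Seifert fibered solid torus, whose regular fibers wind $q(Y)\geq1$ times around $Y$.
\item\label{p:edges} Every edge of $\charM$ meets $X$. If $X$ is fibered, then $\charM$ has no loop.
\item\label{p:q} If $q(Y)=1$, then $Y$ has valence at least three.
\item\label{p:val} No component of $X\cap F$ is a disk or an annulus, and $X$ has valence at most three.
\end{enumerate}
\end{proposition}

\begin{proof}
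\ref{p:genus} The manifold $E(M)$ is connected, and it meets every piece and every component of $N(S)$. So each piece has connected complement in $\sphere$, and hence connected boundary. As $S$ is incompressible, the pieces are $\pi_1$-injective and none is bounded by a sphere. The Euler characteristics of their boundaries add up to $\chi(F)=-2$. Hence one boundary has genus two and the rest are tori.

A piece $Y$ with torus boundary is a solid torus by \ref{F:torus}. The cores of its frontier annuli are parallel and are not meridians, so they are fibers of a Seifert fibration. The piece $X$ is not Seifert fibered, because $\partial X$ is not a torus. If it is an I-bundle, its base has Euler characteristic $\chi(\partial X)/2=-1$.

\ref{p:edges} Up to isotopy, an annulus has only one fibration by circles and only one by arcs. Thus a component of $S$ with solid tori on both sides, or with an I-bundle on both sides, could be omitted.

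\ref{p:q} Let $q(Y)=1$. If $Y$ had valence one, its frontier would be $\partial$-parallel. If it had valence two, it would be a product between two components of $S$, and one of them could be omitted.

\ref{p:val} There is no disk, since $S$ is incompressible. If $X$ is fibered, then $X\cap F$ covers a surface of Euler characteristic $-1$, so there is no annulus either.

Suppose that $X$ is simple and that $X\cap F$ has an annulus component $B$. The frontier annuli $A_1,A_2$ adjacent to $B$ are distinct, since $\partial X$ is not a torus. Let $C$ be a regular neighborhood of $A_1\cup B\cup A_2$ in $X$. It is cut off by an incompressible annulus, which is $\partial$-parallel in $M$ or else parallel to a frontier annulus. Either way, by \ref{F:ann}, one of the two sides of this annulus in $X$ is a solid torus containing at most one frontier annulus. But $C$ contains two, and the other side is homeomorphic to $X$. This is a contradiction.

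It follows that the cores of the frontier annuli are essential and pairwise non-parallel in the genus two surface $\partial X$. So there are at most three of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shapes}]
By Proposition \ref{prop:pieces}, at most three edge ends lie at $X$, and they are distributed among loops and solid tori. The nine ways to do this are the rows of Table \ref{tab:shapes}.

Suppose that $X$ is an I-bundle. The two rows with a loop are excluded by Proposition \ref{prop:pieces}\ref{p:edges}. In the row $(0,0,0)$, the zero section of $X$ is a closed surface. In the row $(2,0,1)$, its two boundary circles are parallel through $N(S)$ to two fibers of the one solid torus piece, and so can be joined by an annulus outside $X$. In both cases $\sphere$ would contain a closed surface of Euler characteristic $-1$, which is impossible. This leaves nine diagrams with $X$ hollow and five with $X$ solid.
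\end{proof}

We call $\charM$ \emph{$\theta$-shaped} if $(e,l,b)=(3,0,3)$.

\begin{lemma}\label{lem:all}
Suppose that $\charM$ has a loop, or that it is $\theta$-shaped and its solid torus has $q=1$. Then every essential annulus in $M$ is isotopic to a component of $S$.
\end{lemma}

\begin{proof}
Isotope the annulus into a piece. The piece $X$ is simple or is an I-bundle over a pair of pants, in which every essential simple loop is peripheral. So the claim holds for an annulus in $X$.

In a solid torus piece, the annulus cuts off a product region by \ref{F:ann}, and when $q=1$ both of its sides are product regions. Every such region contains a frontier annulus, since the annulus is essential in $M$. By Table \ref{tab:shapes}, the solid torus has valence one, or has valence three and $q=1$. Hence some product region contains exactly one frontier annulus, and the two annuli are parallel.
\end{proof}

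\section{Classification}\label{sec:classification}

Let $\pair$ and $A$ be as in Theorem \ref{thm:main}, and put $M:=E(\HK)$ and $F:=\partial M$. The manifold $M$ is $\partial$-irreducible. Otherwise a compressing disk would cut it into solid tori by \ref{F:torus}, so that $M$ would be a handlebody, and a handlebody contains no essential annulus. Hence Section \ref{sec:char} applies, and we position $A$ in a piece as in Theorem \ref{thm:jsj}.

Write $\partial A=\mu\cup\lambda$, where $\mu$ bounds a disk $D\subset\HK$. Let $T$ be the component of $F-\mu$ that contains $\lambda$. Cutting $\HK$ along $D$ gives one or two solid tori; let $U$ be the one that contains $\lambda$. The loop $\lambda$ is essential in $\partial U$, because it bounds no disk in $\HK$.

\subsection{Solid tori next to a type $2$ annulus}

\begin{lemma}\label{lem:key}
If a solid torus piece $Y$ meets $T$, then $q(Y)=1$ and $\charM$ is $\theta$-shaped.
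\end{lemma}

\begin{proof}
We find a regular fiber in $\partial Y$ that is null-homologous in $E(Y)$. If $A\subset Y$, then $\mu$ is such a fiber, as it bounds $D$.

Otherwise $A$ misses $Y$, so $\HK\cup A\subset E(Y)$, and some fiber $c$ of $Y$ lies in $T-\lambda$. The loops $c$ and $\lambda$ are disjoint on the torus $\partial U$, where $\lambda$ is essential. So $c$ is homologous there to $0$ or to $\pm\lambda$. Since $\lambda$ bounds $A\cup D$, the fiber $c$ is null-homologous in $E(Y)$.

By \ref{F:hom} the fibers are preferred longitudes of $Y$, and $q(Y)=1$. Then $Y$ has valence three by Proposition \ref{prop:pieces}, and $\charM$ is $\theta$-shaped.
\end{proof}

\subsection{Classification theorem}\label{subsec:classification}

\begin{proof}[Proof of Theorem \ref{thm:main}\ref{main:one} and \ref{main:two}]\hfill

\textbf{Case 1: no solid torus piece meets $T$.}
Since $\lambda\subset T$, the annulus $A$ lies in $X$. We claim that some arc in $(X\cap F)-\mu$ runs from $\lambda$ to the frontier of $X$.

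If $X$ is not fibered, then $A$ is parallel to a frontier annulus, and we take the arc in the boundary of the region of parallelism. If $X$ is an I-bundle, then $A$ lies over a simple loop $\alpha$ in the base, and the base has non-empty boundary by Theorem \ref{thm:shapes}. Take an arc from $\alpha$ to that boundary which meets $\alpha$ only at its initial point, and lift it to the lids starting from $\lambda$. This proves the claim.

Prolong the arc across $N(S)\cap F$. It stays in $T$, so the piece it enters is not a solid torus, and must be $X$ again. Thus $\charM$ has a loop. By Proposition \ref{prop:pieces}\ref{p:edges}, $X$ is not fibered, so by our choice of arc $A$ is isotopic to the annulus of that loop. By Table \ref{tab:shapes}, either the loop is the only edge, which gives diagram (a) or (b), or there is exactly one more edge, leading to a solid torus $Y$ of valence one.

In the second situation, let $A'$ be the frontier of $Y$. The annulus $Y\cap F$ misses $T\cup\mu$, so $\mu$ separates $F$ and $A$ is of type $2$-$2$. The components of $\partial A'$ are parallel in $F$. They bound no disks in $\HK$, by \ref{F:hom} and because $q(Y)\geq2$. They miss a meridian disk of $U$ with boundary in $T$, and this disk does not separate $\HK$. So $A'$ is of type $3$-$2$, and we have diagram (c).

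\textbf{Case 2: a solid torus piece $W$ meets $T$.}
By Lemma \ref{lem:key}, $\charM$ is $\theta$-shaped and $q(W)=1$. Let $c_0,c_1,c_2$ be the cores of the three annuli of $W\cap F$, oriented to be homologous in $W$. Let $A_{ij}$ be the frontier annulus of $W$ between $c_i$ and $c_j$. By Lemma \ref{lem:all} we may assume that $A$ is isotopic to $A_{01}$, with $\mu$ isotopic to $c_0$. In particular $c_0$ bounds a disk $D_0$ in $\HK$.

By Proposition \ref{prop:pieces}\ref{p:val}, the $c_i$ are essential and pairwise non-parallel in $F$, so they cut $F$ into two pairs of pants. The boundary of either one gives a relation
\[
(\pm1\pm1\pm1)\,[c_0]=0\quad\text{in }H_1(M).
\]
The coefficient is odd and $H_1(M)$ is torsion-free, so all the $c_i$ are null-homologous in $M$. As $c_0$ is also null-homologous in $\HK$, it is null-homologous in $F$ by \ref{F:hom}.

Therefore $D_0$ splits $\HK$ into two solid tori $U_1,U_2$. Since the $c_i$ are pairwise non-parallel, we may number these so that $c_i$ is an essential loop on $\partial U_i$ for $i=1,2$. It is null-homologous in $M\subset E(U_i)$, so it is a preferred longitude of $U_i$, and in particular bounds no disk in $\HK$. Thus $A_{01}$ and $A_{02}$ have the label $\hopf_2$, and $A_{12}$ has the label $\link_0$. This is diagram (d).

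In cases (c) and (d) we found that $A$ is of type $2$-$2$. So an annulus of type $2$-$1$ forces diagram (a).
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{A gluing lemma}
Call a handlebody-knot $G$ \emph{excellent} if $E(G)$ is $\partial$-irreducible, atoroidal, and contains no essential annulus.

\begin{lemma}\label{lem:glue}
Suppose that the exterior $M$ of a handlebody-knot $\pair$ is obtained from a submanifold $X$ by attaching disjoint solid tori $Z_j$ along a non-empty union $R\subset\partial X$ of disjoint annuli. Assume that each $Z_j$ is attached either along two or three longitudinal annuli, or along one annulus that winds at least twice around $Z_j$. Assume also one of the following.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item\label{g:exc} $X$ is the exterior of an excellent handlebody-knot, and the components of $R$ are essential and pairwise non-parallel in $\partial X$.
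\item\label{g:pants} $(X,R)\cong(P\times I,\partial P\times I)$, where $P$ is a pair of pants.
\end{enumerate}
Then $\pair$ is atoroidal and the components of $R$ are essential in $M$.

If moreover one of them is of type $2$, then the characteristic surface is obtained from $R$ by omitting one annulus for each $Z_j$ that is attached along two. The node of $X$ is hollow in case \ref{g:exc} and solid in case \ref{g:pants}.
\end{lemma}

\begin{proof}
\emph{Disks.} The surface $R$ is incompressible on both sides. Consider a properly embedded disk in $X$ or in some $Z_j$. If its boundary misses $R$, then that boundary is inessential in $\partial M$. Moreover, the boundary cannot meet $R$ in a single spanning arc. In case \ref{g:exc} both statements hold for $X$ because $X$ is $\partial$-irreducible. In case \ref{g:pants} they hold because the two lids are incompressible and every spanning arc of $R$ leads from one lid to the other. They hold for $Z_j$ because a meridian of $Z_j$ crosses $R$ at least twice.

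Suppose that $\partial M$ has a compressing disk, and choose one that meets $R$ minimally. By the usual surgeries, the intersection consists of spanning arcs of $R$. By the first statement it is non-empty, and then an outermost arc contradicts the second. So $M$ is $\partial$-irreducible. If some component of $R$ were $\partial$-parallel, an innermost one would cut off a $Z_j$ attached along one longitudinal annulus. Hence all components of $R$ are essential.

\emph{Tori.} Suppose that $M$ contains an incompressible torus, and isotope it to meet $R$ minimally. It lies neither in $X$ nor in a $Z_j$. So it meets $X$ in incompressible annuli bounded by cores of components of $R$. Let $B$ be one of these annuli. We show that $B$ is parallel into $R$, which contradicts minimality.

In case \ref{g:exc}, $B$ is parallel to an annulus in $\partial X$. That annulus lies in $R$, since different components of $R$ are not parallel. In case \ref{g:pants}, the cores of $R$ are primitive and pairwise independent in $H_1(X)$. So $\partial B$ lies in one component of $R$, and $B$ together with a subannulus of $R$ bounds a submanifold of $X$. This is a solid torus by \ref{F:torus}, and $B$ is longitudinal on it by primitivity. So again $B$ is parallel into $R$.

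\emph{The characteristic surface.} Let $S'$ be the subsurface of $R$ described in the statement. Up to collars, its pieces are $X$ and the solid tori attached along one or three annuli. These solid tori are fibered, and so is $X$ in case \ref{g:pants}.

In case \ref{g:exc}, $X$ is not a handlebody, so it is not fibered. It is simple: an essential annulus of $M$ lying in $X$ is parallel to an annulus in $\partial X$, which must contain a component of $R$ and cannot contain two.

Thus $S'$ contains a characteristic surface $S$, by Theorem \ref{thm:jsj}. By Section \ref{sec:classification} and Lemma \ref{lem:all}, every component of $S'$ is isotopic to one of $S$. No piece of $S'$ is a product between two annuli, so by \ref{F:ann} no two components of $S'$ are isotopic. Hence $S=S'$.
\end{proof}

\subsection{Looping}
Let $\Gamma\subset\sphere$ be a trivalent graph, and let $e,e'$ be two of the three edge ends at a vertex $v$. To \emph{loop} $e,e'$ at $v$, work in a small ball around $v$. Detach the third end from the arc $e\cup e'$, and attach it to a small meridian circle of this arc, which we call the \emph{ring}.

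The disk spanned by the ring meets the exterior of the new graph in an annulus $A_v$. Adding $N(A_v)$ to a neighborhood of the new graph gives back a neighborhood of $\Gamma$. So the new exterior is $E(\Gamma)$ with the solid torus $N(A_v)$ attached along two longitudinal annuli, whose cores are meridians of $e$ and $e'$.

One boundary component of $A_v$ is a meridian of the arc $e\cup e'$. The other is a longitude of the ring, and is not null-homologous in the new handlebody. Hence $A_v$ is of type $2$ in the examples below.

\subsection{Realization}\label{subsec:realization}
We use the following case of a theorem of Myers \cite[Theorem 1.1]{Myers}. In a compact, connected, orientable $3$-manifold with no sphere in its boundary, every proper arc is homotopic, with its endpoints fixed, to a proper arc whose exterior is irreducible and $\partial$-irreducible and contains only $\partial$-parallel incompressible annuli and tori.

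Applied to the exterior of a trivial knot $K$, it gives an excellent handlebody-knot $G$ consisting of $N(K)$ and a $1$-handle. Put $X:=E(G)$. The handlebody $G$ has a $\theta$-graph as a spine, with edges $e_1,e_2,e_3$. It also has a handcuff spine, made of $K$, a second loop $K'$, and a bridge between them.

\begin{proof}[Proof of Theorem \ref{thm:main}\ref{main:real}]
In each construction below, Lemma \ref{lem:glue} shows that the handlebody-knot is atoroidal and determines its characteristic diagram.

\textbf{Diagram (a).} Loop $e_1,e_2$ at one vertex $v$ of the $\theta$-spine. The exterior is $X\cup N(A_v)$, so the diagram is a loop at a hollow node. The arc $e_1\cup e_2$ lies on a cycle of the new graph, so the label is $\hopf_1$.

\textbf{Diagram (b).} In the handcuff spine, loop the bridge and one end of $K'$ at their common vertex $v$. The result is a handcuff graph whose loops are $K$ and the ring. The exterior is again $X\cup N(A_v)$. This time the ring encircles the new bridge, so the label is $\hopf_2$.

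\textbf{Diagrams (c).} Start from the handlebody just constructed. Let $p$ be $1$ or $3$. Choose an annulus $C\subset\partial N(K)$ that winds twice along $K$ and $p$ times around it, and that contains in its interior the disk where the bridge is attached. Let $V$ be a collar of $C$ in $N(K)$, and let $Y$ be the solid torus $\overline{N(K)-V}$.

Replacing $N(K)$ by $V$ gives a handlebody-knot with exterior $X\cup N(A_v)\cup Y$. Here $Y$ is attached along $A':=\overline{\partial N(K)-C}$, which winds twice around $Y$. The core of $A'$ and the meridians of $K'$ and of the bridge are essential and pairwise non-parallel in $\partial X$. So the diagram is (c), and it remains to find the label of $A'$.

Cutting the handlebody along a meridian disk of the ring leaves $V$ with a ball attached along a disk away from $A'$. Thus the label is $\knot_1$ exactly when $A'$ is essential in $E(V)$. Now $A'$ cuts $E(V)$ into the solid tori $Y$ and $E(K)$, and winds around them $2$ and $p$ times respectively. For $p=3$ it is the cabling annulus of a trefoil, and the label is $\knot_1$. For $p=1$ it is $\partial$-parallel, and the label is $\knot_2$.

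\textbf{Diagrams (d).} Let $\Gamma$ be a $\theta$-graph with vertices $v,w$ and edges $e_1,e_2,e_3$. Loop $e_1,e_2$ at $v$, and loop $e_1,e_3$ at $w$. The result is a handcuff graph whose loops are the two rings, and its exterior is $E(\Gamma)\cup N(A_v)\cup N(A_w)$.

Two of the four attaching annuli are meridional annuli of $e_1$, and so lie in a single larger one. Let $W$ be the union of $N(A_v)$, $N(A_w)$ and a collar of this larger annulus in $E(\Gamma)$. Then $W$ is a solid torus. It is attached to a copy of $E(\Gamma)$ along three longitudinal annuli, whose cores are the meridians of $e_1,e_2,e_3$. The one on $e_2$ is parallel to $A_v$, and so is of type $2$.

If $\Gamma$ is the $\theta$-spine of $G$, we are in case \ref{g:exc} of Lemma \ref{lem:glue}. If $\Gamma$ is planar, we are in case \ref{g:pants}. We obtain a $\theta$-shaped diagram with a hollow and with a solid central node, respectively. By part \ref{main:two}, the labels are those of (d).
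\end{proof}

\end{document}
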